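\documentclass[]{article}
\usepackage{amsmath,amssymb,latexsym}

\newenvironment{pf}{\par\noindent{\bf Proof:}}{\unskip\hfill$\Box$\par\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\M{{\cal M}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}

\begin{document}

\title{{\bf Unfolding Simplicial Manifolds\\
with Hinges of Nearly Full Dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every simplicial $d$-manifold is known to unfold into $\R^d$ without
overlap if its facets need only stay joined at vertices.  We show that
much larger faces can be kept intact.  The surface of any simplicial
polyhedron in $\R^{d+1}$, and indeed any closed simplicial
$d$-manifold, unfolds to a nonoverlapping chain of facets hinged along
faces of dimension $d-O(\log d)$.  For manifolds with boundary we obtain
hinges of dimension $d-O(\sqrt d)$, and we prove that the order
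$\sqrt d$ is best possible.
\end{abstract}

\section{Introduction}

A polyhedron cannot always be unfolded without overlap if its faces
must remain joined along edges, even when every face is a triangle.
Bern et al.~\cite{bern} gave nonconvex examples, and Barish has recently
given convex ones~\cite{barish}; see~\cite{prism} for the history.
Demaine, Eppstein, Erickson, Hart, and O'Rourke~\cite{poly} proved that
the difficulty disappears for simplicial polyhedra, of any genus, if
the triangles need only remain joined at vertices.  They later extended
this \emph{vertex-unfolding} theorem to simplicial manifolds of every
dimension, with or without boundary~\cite{manif}.  Subsequent work has
varied the shapes of the faces.  Endo and Suzuki~\cite{endo} allow
nontriangular faces, no two of which share a vertex, and Abel, Demaine,
and Demaine~\cite{abel} exhibit a topologically convex polyhedron with
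no vertex-unfolding.  In another direction, Miller and Pak~\cite{mp}
unfold convex polyhedra of all dimensions by cutting through facets.

In this paper we keep the hypothesis of the vertex-unfolding theorem and
strengthen its conclusion.  Throughout, $\M$ is a finite connected
simplicial $d$-manifold, possibly with boundary, with edge lengths that
make each \emph{facet} a Euclidean $d$-simplex.  A \emph{layout} places
the facets isometrically in $\R^d$ with disjoint interiors.  A
\emph{hinge} is a common face of two facets on which their placements
agree.  We call a layout a \emph{$k$-unfolding} if its hinges of
dimension at least $k$ connect all the facets.  Thus $k=0$ is
vertex-unfolding, and $k=d-1$ is the classical notion.

We are not aware of an earlier general result for any $k>0$.  We show
that the truth lies near the classical end of the range.  Every closed
$\M$, and in particular the surface of every simplicial polyhedron in
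$\R^{d+1}$, convex or not, has a $k$-unfolding with $k=d-O(\log d)$.  If
boundary is allowed, we obtain $k=d-O(\sqrt d)$
(Theorem~\ref{thm:main}).  The second bound is tight up to the constant:
some simplicial $d$-ball has no $(d-c)$-unfolding whenever
$3c^2+3c+2\le d$ (Theorem~\ref{thm:lower}).  So for the class of
manifolds treated in~\cite{manif}, the best possible hinge dimension is
$d-\Theta(\sqrt d)$.  These results give nothing new for $d=2$, and we
do not know whether the logarithm is needed for closed manifolds (see
Section~\ref{sec:disc}).

\section{Overview of Construction}

Let $\sigma$ be a face with vertex set $S$.  We identify a vector
$g\in\R^S$ with the affine function on $\sigma$ having those values at
the vertices.  Write $\langle g,g'\rangle_\sigma$ for the inner product
of the gradients, and $\|g\|_\sigma$ for the length of the gradient,
which vanishes exactly when $g$ is constant.  Orthogonality of functions
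always refers to this inner product.  In contrast, $|g|$ is the ordinary
length of $g$ in $\R^S$, and $\sum g$ is the sum of its entries.

Define a \emph{projection} of a facet $\sigma$ to be a map
$\pi:\sigma\to\R^q$ whose coordinates are orthonormal affine functions.
It suffices to lay out projections of the facets.

\begin{lemma}\label{lem:lift}
Let $\sigma_1,\dots,\sigma_N$ be the facets of $\M$, and let
$\pi_i:\sigma_i\to\R^q$ be projections whose images have disjoint
interiors.  If $\pi_i=\pi_{i+1}$ on a common face $\tau_i$ of $\sigma_i$
and $\sigma_{i+1}$ for each $i<N$, then $\M$ has a layout in which every
$\tau_i$ is a hinge.
\end{lemma}
\begin{pf}
Complete $\pi_i$ to an isometric embedding
$(\pi_i,\psi_i):\sigma_i\to\R^q\times\R^{d-q}$.  For $u,v\in\tau_i$, the
quantity
$$|\psi_i(u)-\psi_i(v)|^2=|u-v|^2-|\pi_i(u)-\pi_i(v)|^2$$
is unchanged when $i$ is replaced by $i+1$.  So, for $i=1,2,\dots$ in
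turn, we may compose $\psi_{i+1}$ with an isometry of $\R^{d-q}$ to make
it agree with $\psi_i$ on $\tau_i$.  No two facets overlap, because the
interior of a facet projects into the interior of its image.
\end{pf}

The strips of~\cite{poly} and the slabs of~\cite{manif} are the case
$q=1$, and they can already carry hinges of about half the dimension.
Call two facets \emph{$t$-close} if they share all but at most $t$ of
their vertices.  Facets at distance at most $t$ in the dual graph are
$t$-close.  By a theorem of Sekanina~\cite{sek} and
Karaganis~\cite{kar}, the nodes of any finite connected graph can be
listed so that consecutive nodes are at distance at most~$3$.  Hence we
can list the facets so that consecutive ones share at least $d-2$
vertices.  For $d\ge4$, greedily choose common faces $\tau_i$ with
$\lfloor d/2\rfloor-1$ vertices, each disjoint from the one before.  On
$\sigma_i$ take a nonconstant $0/1$-valued function that is $0$ on
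$\tau_{i-1}$ and $1$ on $\tau_i$, normalize it, and add a constant so
that the images are consecutive intervals.  This gives a
$(\lfloor d/2\rfloor-2)$-unfolding.

Slabs cannot go much further, since the two hinges of a facet must be
disjoint.  We will instead take $q=O(\log d)$, and project all but a few
vertices of each facet onto a single line.  These vertices advance along
the line a few at a time.  The remaining vertices leave the line, so as
to make the coordinates orthonormal.  Each image will lie in the product
of a rectangle in the first two coordinates and an orthant in the
others.  Facets whose rectangles overlap will receive different
orthants.

\section{Construction for Arbitrary Manifolds}\label{sec:constr}

Put
$$D=d+1,\qquad K=5D^2,\qquad \lambda=\lceil\log_2(2K+1)\rceil,\qquad
r=3\lambda+1 .$$
If $\M$ is closed, let $\ell=D$ and $t=2$.  Otherwise let
$\ell=\lceil\sqrt D\,\rceil$ and $t=3\ell$.  We assume that $d$ exceeds a
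suitable absolute constant, so that $\ell\ge\lambda$ and
$100(t+r)<d$.

For a face $\sigma$ with vertex set $S$, let
$s_1(\sigma)\ge\dots\ge s_{|S|}(\sigma)$ be the square roots of the
eigenvalues of the quadratic form $\|g\|_\sigma^2$ on $\R^S$.  Only the
last is zero.  The construction has five steps; the next section shows
that they can be carried out.

\begin{enumerate}
\item \emph{Blocks.}
List the facets as $\sigma_1,\dots,\sigma_N$, with consecutive facets
$19$-close, and cut the list into consecutive \emph{blocks}.  Each block
has at most $D^2+1$ facets, and each except possibly the last has more
than $\ell$.  All facets of block $b$ are $t$-close to one facet
$\rho_b$, its \emph{center}.

\item \emph{Orthant coordinates.}
On each $\sigma_i$ choose nonnegative orthonormal functions
$z_1,\dots,z_r$, each nonzero at only $O(r)$ vertices.  For each $i<N$,
all but at most one of these functions take the same values on
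$\sigma_i$ as on $\sigma_{i+1}$ at every common vertex.

\item \emph{Rectangle coordinates.}
Let
$$\delta_b=\frac1{2D\,s_{t+r+4}(\rho_b)},\qquad w_1=0,\qquad
w_{b+1}=w_b+\delta_b .$$
Order the vertices of $\rho_b$, and number the facets of block $b$ by
$j=0,1,\dots$.  Let $f_j$ be $1$ at the first
$\min(D,j\lceil D/\ell\rceil)$ vertices of $\rho_b$, and $0$ at all other
vertices of $\M$.  On the $j$th facet choose $x$ and $y$ so that
$x,y,z_1,\dots,z_r$ are orthonormal,
$$-K\delta_b\le x\le\delta_b,\qquad 0\le y\le K\delta_b,$$
and $x=y=\delta_bf_j$ at all but $O(t+r)$ vertices.  Then
$(w_b+x,w_b+y)$ maps the facet into the \emph{rectangle} of its block,
$$[w_b-K\delta_b,\;w_{b+1}]\times[w_b,\;w_b+K\delta_b].$$

\item \emph{Colors.}
Color the blocks with strings of $\lambda$ bits, so that blocks whose
rectangles share an interior point have different colors.

\item \emph{Signs.}
Give each facet $\sigma_i$, say in block $b$, a string of $r$ bits.  One
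bit is the parity of $b$.  Another $\lambda$ bits hold
$i\bmod 2^\lambda$ in a cyclic Gray code, so that one of them changes
when $i$ increases by one.  The rest form two registers of $\lambda$
bits, numbered $0$ and $1$.  Throughout block $b$, register $b\bmod2$
holds the color of the block.  Meanwhile the other register is changed,
at most one bit per step, into the color of the next block.  There is
time for this because $\ell\ge\lambda$.  Reading the bits as signs, set
$$\pi_i=(w_b+x,\;w_b+y,\;\pm z_1,\dots,\pm z_r).$$
Consecutive facets differ in at most two signs.
\end{enumerate}

\section{Construction Proof}

\begin{lemma}
The blocks of Step~1 exist.
\end{lemma}
\begin{pf}
If $\M$ has boundary, list the facets so that consecutive ones are
$3$-close, cut after every $\ell+1$ facets, and use the first facet of
each block as its center.

If $\M$ is closed, its dual graph is simple and $D$-regular.  Choose a
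maximal set of centers at pairwise distance at least $3$, and put each
facet in the block of a nearest center.  A block contains its center and
all $D$ neighbors of the center, and lies within distance $2$ of the
center.  So it has between $D+1$ and $D^2+1$ facets.  Call two blocks
adjacent if they contain adjacent facets; their centers are then at
distance at most $5$.  Order the blocks by applying the
Sekanina--Karaganis theorem to this graph, and order each block
arbitrarily.  Consecutive facets are at distance at most
$2+3\cdot5+2=19$.
\end{pf}

Functions with few nonzero values come from the standard fact that a
vertex of a polyhedron $\{g\ge0: Ag=a\}$, defined by $p$ equations, has
at most $p$ nonzero entries.

\begin{lemma}\label{lem:sparse}
Let $\sigma$ be a face with vertex set $S$, and let $X\subseteq\R^S$ be a
subspace of codimension at most $p$ that contains the constants.
\begin{enumerate}
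\item[(a)] For each $h\ge0$ there is a $g\ge0$, with at most $p$ nonzero
entries, such that $g-h\in X$ and $\sum g\le\sum h$.
\item[(b)] If $p+1<|S|$, there is a $u\in X$, with at most $p+1$ nonzero
entries, such that $u\ge0$, $\sum u=1$, and
$\|u\|_\sigma\ge s_{p+1}(\sigma)/(2D)>0$.
\end{enumerate}
\end{lemma}
\begin{pf}
For (a), minimize $\sum g$ over $\{g\ge0:g-h\in X\}$, a polyhedron that
contains $h$, and take an optimal vertex.

For (b), note that $X$ meets the span of the top $p+1$ eigenvectors.  So
it contains a $v$ with $|v|=1$ and $\|v\|_\sigma\ge s_{p+1}(\sigma)$.
Then $1+v$ is a nonnegative, nonzero member of $X$ with sum at most
$2D$.  After scaling, it is a point of the polytope
$\{u\in X:u\ge0,\ \sum u=1\}$ with the required norm.  By convexity, some
vertex of the polytope has norm at least as large.
\end{pf}

\begin{lemma}
The functions of Step~2 exist.
\end{lemma}
\begin{pf}
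For $2-r\le j\le N$, let \emph{window} $j$ consist of those facets
$\sigma_i$ with $j\le i<j+r$.  Each facet lies in $r$ windows, one for
each residue modulo $r$, and consecutive facets share $r-1$ windows.
For each $j$ in increasing order, we define one function on the vertices
of window $j$.  On the facets of that window it serves as $z_a$, where
$a\equiv j\pmod r$.

Let $\varphi$ be the face common to the facets of the window.  It omits
at most $19r$ vertices of each, and at most $38r$ vertices of the window
lie outside it.  A function $u$ on $\varphi$ extends to each of these
facets by orthogonal projection onto the affine hull of $\varphi$.  The
value so obtained at a vertex $v\notin\varphi$ is a linear function of
$u$.  It does not depend on the facet, since it is determined by the
edge lengths of the face spanned by $\varphi$ and $v$.  The extension
has the same gradient as $u$.

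Impose two kinds of linear conditions on $u$.  First, the value at each
$v\notin\varphi$ must be the average of $u$ over the vertices of
$\varphi$.  Second, for each of the at most $r-1$ earlier windows that
share a facet with this one, $u$ must be orthogonal on $\varphi$ to the
function of that window.  These are at most $39r$ conditions, and
constants satisfy them.  Lemma~\ref{lem:sparse}(b) gives a nonnegative,
nonconstant solution with at most $39r+1$ nonzero entries.  Normalize
and extend it.  On each facet the result is nonnegative, has norm~$1$,
and is nonzero at no more than $58r+1$ vertices.  Its gradient is
parallel to $\varphi$, so orthogonality on $\varphi$ implies
orthogonality on the facet.
\end{pf}

The facets of a block may have very different shapes.  The following
form of eigenvalue interlacing is what allows them to use the same
length $\delta_b$.

\begin{lemma}\label{lem:interlace}
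If $\sigma$ and $\rho$ are $t$-close and $a+t\le D$, then
$s_{a+t}(\sigma)\le s_a(\rho)$.
\end{lemma}
\begin{pf}
Let $\varphi=\sigma\cap\rho$.  For $g$ on $\sigma$, let $\tilde g$ on
$\rho$ equal $g$ at the vertices of $\varphi$ and $0$ at the others.
Consider those $g$ whose gradient is parallel to $\varphi$, and for which
$\tilde g$ lies in the span of the eigenvectors for $\rho$ of index at
least $a$.  They form a subspace of codimension at most $t+a-1$, on which
$$\|g\|_\sigma=\|g\|_\varphi\le\|\tilde g\|_\rho\le
s_a(\rho)|\tilde g|\le s_a(\rho)|g| .$$
Now apply the min-max principle.
\end{pf}

\begin{lemma}
The functions of Step~3 exist.
\end{lemma}
\begin{pf}
Let $\sigma$ be the $j$th facet of block $b$, and write $f=f_j$,
$\delta=\delta_b$, and $s=s_{t+r+4}(\rho_b)$.  Two applications of
Lemma~\ref{lem:interlace} give
$$s_{2t+r+4}(\sigma)\le s\le s_{r+4}(\sigma).$$
Let $X$ consist of the functions that are orthogonal to $z_1,\dots,z_r$
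and lie in the span of the eigenvectors for $\sigma$ of index at least
$2t+r+4$.  Then $X$ contains the constants, has codimension at most
$2t+2r+3$, and satisfies $\|g\|\le s|g|$ for all $g\in X$.

Apply Lemma~\ref{lem:sparse}(a) to $X$ with $h=f$, obtaining $g$, and
put $x_0=f-g\in X$.  Apply it again to $X\cap x_0^\perp$ with $h=1-f$,
obtaining $g'$, and put $y_0=f+g'\in X\cap x_0^\perp$.  We have
$$-D\le x_0\le1,\qquad 0\le y_0\le D,\qquad |x_0|,|y_0|\le2D .$$
As $\delta=1/(2Ds)$, both $\|\delta x_0\|$ and $\|\delta y_0\|$ are at
most $1$.

It remains to raise these norms to $1$.  Lemma~\ref{lem:sparse}(b) gives
a $u$ orthogonal to $z_1,\dots,z_r,x_0,y_0$, and then a $u'$ orthogonal
to all of these and to $u$.  Both take values in $[0,1]$, have at most
$r+4$ nonzero entries, and have norm at least $s/(2D)$.  Set
$$x=\delta x_0-\frac{\sqrt{1-\|\delta x_0\|^2}}{\|u\|}\,u,\qquad
  y=\delta y_0+\frac{\sqrt{1-\|\delta y_0\|^2}}{\|u'\|}\,u' .$$
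Then $x,y,z_1,\dots,z_r$ are orthonormal.  The two fractions are at most
$2D/s=4D^2\delta$, which gives the required bounds on $x$ and $y$.
Finally, $x=y=\delta f$ wherever $g,g',u,u'$ all vanish.
\end{pf}

\begin{lemma}
The coloring of Step~4 exists.
\end{lemma}
\begin{pf}
Suppose the rectangles of blocks $a<b$ share an interior point.  Then
$w_b-K\delta_b<w_{a+1}$ and $w_b<w_a+K\delta_a$, so
$$\delta_{a+1}+\dots+\delta_{b-1}=w_b-w_{a+1}<K\min(\delta_a,\delta_b).$$
Hence, among the blocks whose $\delta$ is at least its own, a block
conflicts with at most $K$ on each side.  Greedy coloring in order of
decreasing $\delta$ uses at most $2K+1\le2^\lambda$ colors.
\end{pf}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Every connected simplicial $d$-manifold, possibly with boundary, has a
$k$-unfolding with $k=d-O(\sqrt d)$.  Every closed one has a
$k$-unfolding with $k=d-O(\log d)$.  In both cases the facets are hinged
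in a single chain, and the implied constants are absolute.
\end{theorem}
\begin{pf}
For bounded $d$ this follows from the theorem of~\cite{manif} that every
connected simplicial manifold has a vertex-unfolding into a chain.  For
large $d$, use the projections $\pi_i$ of Section~\ref{sec:constr}.

Two facets of one block have different Gray codes, because
$2^\lambda\ge D^2+1$.  Two facets from different blocks with overlapping
rectangles differ either in the parity bit or in the register holding
their colors.  So any two images lie in nonoverlapping rectangles or in
different orthants, and their interiors are disjoint.

Next we count the vertices of $\sigma_i$ that are missing from
$\sigma_{i+1}$ or at which $\pi_i\ne\pi_{i+1}$.  At most $19$ are
missing.  Among the last $r$ coordinates, at most one is replaced and at
most two change sign, which affects $O(r)$ vertices.  Apart from
$O(t+r)$ exceptional vertices, the first two coordinates both equal
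$w_b+\delta_bf_j$.  Within a block, this changes at no more than
$\lceil D/\ell\rceil$ vertices.  If $\sigma_i$ ends block $b$, then
$j\ge\ell$, so this value is $w_{b+1}$ except at the at most $t$
vertices outside $\rho_b$.  The next block starts with the same value
$w_{b+1}$.

So $\pi_i$ and $\pi_{i+1}$ agree on a common face of dimension
$d-O(t+r+D/\ell)$, and Lemma~\ref{lem:lift} completes the proof.
\end{pf}

No facet need be turned over.  In Lemma~\ref{lem:lift}, if
$\dim\tau_i<d-q$ then $\psi_i(\tau_i)$ lies in a hyperplane of
$\R^{d-q}$, and we may reflect $\psi_{i+1}$ in it.  Since $q=O(\log d)$,
the same bounds hold when the orientation of each facet is prescribed.

\section{A Ball without Large Hinges}\label{sec:ball}

The two bounds of Theorem~\ref{thm:main} really are different.

\begin{theorem}\label{thm:lower}
If $c\ge1$ is an integer and $3c^2+3c+2\le d$, then some simplicial
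$d$-ball, whose dual graph is a path, has no $(d-c)$-unfolding.
\end{theorem}

We describe the ball here and prove the theorem in the next section.
Put
$$m=c+1,\qquad n=d-m,\qquad \mu=c(3c+1).$$
The hypothesis says that $m+\mu\le n$.  Write
$\R^d=\R^n\times\R^m$, and call $\R^n\times\{0\}$ the \emph{sheet}.
All facets will lie close to the sheet.  To keep them apart, an
unfolding must move the sheet.  Each time it has the chance, it can move
only about $\mu$ vertices, which is enough to tilt the sheet but not to
translate it.  We show that these tilts force an overlap among much
wider facets.

\paragraph{Degenerate facets.}
We give each vertex a position in $\R^d$, and regard the placement of a
facet $\sigma$ as an isometry $\Phi_\sigma$ of $\R^d$.  A hinge is then a
set of at least $d+1-c$ common vertices at whose positions two such
isometries agree.  This makes sense even if some facets are degenerate,
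and it suffices to find a degenerate example.  Indeed, suppose that a
sequence of nondegenerate perturbations, tending to given positions, all
have $(d-c)$-unfoldings.  Fix one $\Phi_\sigma$ to be the identity.  By
connectivity the isometries are bounded, so along a subsequence they
converge and the hinges are the same.  The limit is a
$(d-c)$-unfolding for the given positions.

\paragraph{Constants.}
Fix points $p_0,\dots,p_d\in\R^n$ with centroid $0$ and in general
position, meaning that any $n+1$ of them are affinely independent.  Let
$e_1,\dots,e_m$ be the standard basis of $\R^m$.  The simplex with
vertices $(p_a,0)$ for $a\le n$ and $(p_{n+a},e_a)$ for $1\le a\le m$ has
centroid $(0,y^*)$, where $|y^*|\le1$.  Choose $\kappa>0$ so that it
contains all $(x,y)$ with $|x|\le\kappa$ and $|y-y^*|\le\kappa$.  Choose
$C$ so that any affine map $\R^n\to\R^m$ of length at most $2$ at $n+1$
of the $p_a$ has length at most $C$ at $0$.  Choose $P$ so that among any
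$P$ points in a ball of radius $9mC+1$ in $\R^m$, two are at distance
less than $\kappa$.  Finally, let
$$W=\binom P2(m+mn+1),\qquad h_0=1,\qquad h_{a+1}=P+Wh_a+1,$$
and put $H=h_{m+1}$ and $\eps_i=4^{-i^2}$.  Note that
$\sum_{i>J}2^i\eps_i\le\eps_J$ for every $J\ge1$.

Call a vector of $\R^n$ \emph{sparse} if it is a nonzero linear
combination of the gradients of at most $\mu$ barycentric coordinates
of the simplex $p_0\dots p_n$.

\begin{lemma}\label{lem:generic}
There are rotations $R_1,\dots,R_H$ of $\R^n$ such that, for every
subspace $Y$ of dimension at most $m$, at most $mn$ of the subspaces
$R_i^{-1}Y$ contain a sparse vector.
\end{lemma}
\begin{pf}
We may assume $\dim Y=m$.  The sparse vectors lie in finitely many
subspaces of dimension $\mu\le n-m$.  So for fixed $Y$, the rotations $R$
for which $R^{-1}Y$ contains one form a proper algebraic subset of
$SO(n)$.  The tuples of $mn+1$ such rotations have codimension at least
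$mn+1$.  As $Y$ ranges over a Grassmannian of dimension $m(n-m)$, these
tuples sweep out a semialgebraic set of positive codimension.  Hence
almost every choice of $R_1,\dots,R_H$ works.
\end{pf}

\paragraph{The ball.}
The vertices of each facet occupy \emph{slots} $0,\dots,d$.  To
\emph{renew} a slot is to attach a new facet to the latest one, replacing
the vertex in that slot by a new vertex, possibly at the same position.
We never renew a slot twice in a row, so each facet is attached along a
boundary ridge.  The result is a ball whose dual graph is a path.

Let $L$ be a large parameter.  An \emph{event of level $i$} starts with
each slot $a$ at $(L^iR_ip_a,0)$, and makes three passes through the
slots $n+1,\dots,d$ in order:
\begin{enumerate}
\item Renew slot $n+a$ at the \emph{lifted} position
$(L^iR_ip_{n+a},\eps_ie_a)$.
\item Renew it at the same lifted position.
\item Renew it at its starting position on the sheet.
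\end{enumerate}
The \emph{facets of the event} are the $3m-1$ facets with a lifted
vertex.  Among them are $m+1$ consecutive \emph{full} facets, which have
$m$ lifted vertices and are nondegenerate.

The ball has events numbered $1,\dots,2^H-1$, where the odd multiples of
$2^{H-i}$ have level $i$.  It starts with a facet in general position on
the sheet.  Before, between, and after the events, we make two passes
through all the slots $0,\dots,d$.  The first moves them to generic
points of the sheet.  The second moves them to the starting positions of
the next event, or to generic points if there is none.  Thus every facet
outside the events has its vertices in general position on the sheet.
Only the positions depend on $L$; the complex does not.

\section{Lower Bound Proof}

Suppose, for a contradiction, that the ball has a $(d-c)$-unfolding for
every $L$.  Choose a simple path of hinges from the first facet to the
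last, and place the first facet by the identity.  We let $L\to\infty$
along a sequence for which this path, including the vertex sets of its
hinges, is fixed.  We pass to further subsequences, finitely many times,
so that the limits below exist.  From now on, ``hinge'' means a hinge of
this path.

\paragraph{Moves.}
A hinge has at least $d+1-c=n+2$ vertices.  If none is lifted, they span
the sheet, and the two isometries agree on the whole sheet.  Otherwise
both facets belong to one event, and we assign the hinge to that event
and its level $i$.  For each slot $a$ of such a hinge, the two isometries
send $(L^iR_ip_a,0)$ to points at most $2\eps_i$ apart, and to the same
point if $a\le n$.  Interpolating affinely and summing along the path
gives
\begin{equation}\label{eq:near}
\Phi_\sigma(x,0)=(x,0)+O(1+|x|/L)
\end{equation}
for every facet $\sigma$ of the path.  So $\Phi_\sigma$ maps the sheet
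onto the graph of an affine map $A_\sigma:\R^n\to\R^m$, with slope
$O(1/L)$ and with $A_\sigma(0)$ bounded.  The linear part of
$\Phi_\sigma$ tends to a map $(x,y)\mapsto(x,Q_\sigma y)$, with
$Q_\sigma$ orthogonal.

Consider a hinge of level $i$ from $\sigma$ to $\tau$.  For each of its
slots $a$, the point $\Phi_\sigma(L^iR_ip_a,0)$ has first component
$L^i(R_ip_a+o(1))$.  There $A_\tau-A_\sigma$ has length at most
$(2+o(1))\eps_i$, and it vanishes if $a\le n$.  Since these points
$R_ip_a$ affinely span $\R^n$, we may pass to an affine limit
$$B(\xi)=\lim\,(A_\tau-A_\sigma)(L^i\xi),$$
the \emph{move} of the hinge.  It satisfies $|B(0)|\le C\eps_i$, and it
vanishes at all but at most $c$ of $R_ip_0,\dots,R_ip_n$.

For any two facets of the path, let $B_i(\sigma,\tau)$ be the sum of the
moves of level $i$ made in traveling from $\sigma$ to $\tau$.  Reversing
a hinge negates its move, so $B_i$ is additive, and
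\begin{equation}\label{eq:offset}
\lim\,(A_\tau-A_\sigma)(0)=\sum_iB_i(\sigma,\tau)(0).
\end{equation}

\begin{lemma}\label{lem:tilt}
Let $B$ be a sum of moves from one event of level $i$, and let
$\eta\in\R^m$.  If $\eta\cdot B$ is not identically zero, then its
gradient is the image under $R_i$ of a sparse vector.
\end{lemma}
\begin{pf}
The path is simple, so an event has at most $3m-2=3c+1$ hinges.  Hence
$\eta\cdot B$ vanishes at all but at most $\mu$ of
$R_ip_0,\dots,R_ip_n$.  As $\mu\le n$, it vanishes somewhere, and so it
is not a nonzero constant.
\end{pf}

\paragraph{Crossings.}
For $0\le j\le H$, a \emph{$j$-gap} is a maximal run of consecutive
facets of the ball containing no facet of an event of level at most $j$.
If $j<H$, it contains exactly one event of level $j+1$, which splits it
into two $(j+1)$-gaps.  A \emph{$j$-crossing} is a subpath of the hinge
path that stays in one $j$-gap, with one end among the first $m$ facets
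of the gap and the other among the last $m$.  It has no hinge of level
at most $j$.

Any $m$ consecutive renewals use different slots, so a hinge joins
facets fewer than $m$ places apart in the ball.  The path may double
back, but it cannot jump over $m$ consecutive facets.  Therefore a
subpath that visits both sides of a gap contains a crossing of it.
Likewise, a crossing of a gap contains a crossing of every gap inside
it, and a full facet of every event inside it.

Let $\gamma$ be a $j$-crossing, and let $j+h\le H$.  Define
$U(\gamma,h)\subseteq\R^m$ to be the linear span of the values of all
maps $B_i(\sigma,\tau)$, where $j<i\le j+h$ and where $\sigma$ and $\tau$
lie on $(j+h)$-crossings inside $\gamma$.

\begin{lemma}\label{lem:step}
The space $U(\gamma,h)$ is unchanged if we use only those pairs
$\sigma,\tau$ between which all hinges of level at most $j+h$ belong to a
single event.
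\end{lemma}
\begin{pf}
Mark the facets that lie on $(j+h)$-crossings inside $\gamma$.  By
additivity, we need only pairs of marked facets with no marked facet
between them on the path.  Two different events of level at most $j+h$
are separated by a $(j+h)$-gap.  A subpath with hinges from both would
cross that gap between them, and so would pass through a marked facet.
\end{pf}

\begin{lemma}\label{lem:stable}
There are a $j$-crossing $\gamma$ and an $h\ge1$, with
$J:=j+P+Wh+1\le H$, such that the space $U:=U(\gamma,J-j)$ equals
$U(\gamma',h)$ for every $k$-crossing $\gamma'$ inside $\gamma$ with
$j\le k\le J-h$.
\end{lemma}
\begin{pf}
First, if a $k$-crossing $\gamma'$ lies inside a $j$-crossing $\gamma$,
with $j\le k$ and $k+h\le j+h'$, then
$U(\gamma',h)\subseteq U(\gamma,h')$.  Indeed, a facet on a
$(k+h)$-crossing can be replaced by one on a $(j+h')$-crossing inside it,
without changing $B_i$ for $i\le k+h$.

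For $0\le a\le m+1$, let $u_a$ be the least dimension of $U(\gamma,h_a)$
over all $j\le H-h_a$ and all $j$-crossings $\gamma$.  There is at least
one candidate, since the whole path is a $0$-crossing.  By the inclusion
above, $0\le u_0\le\dots\le u_{m+1}\le m$, so $u_a=u_{a+1}$ for some $a$.
Take $h=h_a$, and take $\gamma$ attaining $u_{a+1}$.  Each $U(\gamma',h)$
in question is contained in $U$ and has dimension at least $u_a=\dim U$.
\end{pf}

Fix $\gamma,j,h,J,U$ as in this lemma.  Our plan is to find $P$ copies of
the sheet, every two of which are tilted against each other in all
directions of $U$.  Offsets in $U$ will then be useless for keeping
facets apart.

\paragraph{Relative tilts.}
For facets $\sigma,\tau$ of the path, let $\Lambda$ be the linear part of
$A_\tau-A_\sigma$.  Let $\Gamma_i(\sigma,\tau)$ be the limit of the graph
of $L^i\Lambda$ in the compact Grassmannian of $n$-dimensional subspaces
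of $\R^n\times\R^m$.  Thus $(\xi,y)\in\Gamma_i$ exactly when there are
$\xi_L\to\xi$ with $L^i\Lambda\xi_L\to y$.  Let $Z_i\subseteq\R^n$ and
$V_i\subseteq\R^m$ be the two coordinate projections of $\Gamma_i$.  They
are symmetric in $\sigma$ and $\tau$.  We need two facts.

\begin{enumerate}
\item[(T1)] We have $V_i\subseteq V_{i+1}$, $Z_i\supseteq Z_{i+1}$, and
$\dim Z_i^\perp\le m$.  Indeed, $(\xi,y)\in\Gamma_i$ implies
$(0,y)\in\Gamma_{i+1}$, and $(\xi,y)\in\Gamma_{i+1}$ implies
$(\xi,0)\in\Gamma_i$.  The last claim holds because $\dim\Gamma_i=n$.

\item[(T2)] If no hinge between $\tau$ and $\tau'$ has level less than
$i$, and $B=B_i(\tau,\tau')$, then
$$\Gamma_i(\sigma,\tau')=\{(\xi,\;y+B(\xi)-B(0)):
(\xi,y)\in\Gamma_i(\sigma,\tau)\}.$$
This is because hinges of level greater than $i$ change $\Lambda$ by only
$O(L^{-i-1})$.
\end{enumerate}

By (T2), the spaces $V_k$ and $Z_k$ are well defined for a pair of
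$k$-crossings: they do not depend on which facets of the crossings we
use.

\begin{lemma}\label{lem:descent}
Inside $\gamma$ there are $(J-1)$-crossings $\gamma_1,\dots,\gamma_P$ of
different gaps such that $U\subseteq V_{J-1}$ for every pair of them.
\end{lemma}
\begin{pf}
Start with crossings inside $\gamma$ of $P$ different $(j+P)$-gaps.  We
perform $W$ rounds.  Each replaces every current $k$-crossing by a
$(k+h)$-crossing inside it, so we finish with $(J-1)$-crossings.  Write
$V$ and $Z$ for the current spaces $V_k$ and $Z_k$ of a pair.  By (T1),
$V$ and $Z^\perp$ can only grow.  Devote $m+mn+1$ rounds to each pair.

Consider a round devoted to $\gamma_\alpha,\gamma_\beta$ that begins with
$U\not\subseteq V$.  All choices not specified below are arbitrary.  Take
$\eta\in\R^m$ orthogonal to $V$ but not to $U$.  Since
$U=U(\gamma_\alpha,h)$, Lemma~\ref{lem:step} gives facets $\tau,\tau'$ on
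$(k+h)$-crossings inside $\gamma_\alpha$ with two properties.  The hinges
of level at most $k+h$ between them belong to one event, of some level
$i$ with $k<i\le k+h$.  Moreover, $\eta\cdot B$ is not identically zero,
where $B=B_i(\tau,\tau')$.  Let $g$ be the gradient of $\eta\cdot B$, and
let $\sigma$ be a facet of the crossing that replaces $\gamma_\beta$.
There are two cases.

\begin{enumerate}
\item Some $(\xi,y)\in\Gamma_i(\sigma,\tau)$ has $g\cdot\xi\ne0$.  Then
one of $y$ and $y+B(\xi)-B(0)$ is not orthogonal to $\eta$.  By (T2), one
of $V_i(\sigma,\tau)$ and $V_i(\sigma,\tau')$ is not contained in $V$.
Replace $\gamma_\alpha$ by the corresponding crossing.  The dimension of
$V$ increases.

\item Otherwise $g\in Z_i(\sigma,\tau)^\perp$.  Replace $\gamma_\alpha$
by the crossing through $\tau$.  From then on $g\in Z^\perp$, so
$R_i^{-1}Z^\perp$ contains a sparse vector by Lemma~\ref{lem:tilt}.
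\end{enumerate}

For a given pair, Case~1 occurs at most $m$ times.  Different rounds
involve different levels $i$, so Lemma~\ref{lem:generic}, applied to the
final $Z^\perp$, shows that Case~2 occurs at most $mn$ times.  Hence some
round devoted to the pair begins with $U\subseteq V$, and this inclusion
persists.
\end{pf}

\paragraph{The overlap.}
We now finish the proof of Theorem~\ref{thm:lower}.  On each
$\gamma_\alpha$ choose a full facet $\sigma_\alpha$ of the unique event of
level $J$ in its gap.  Choose also a facet $\tau_\alpha$ on a
$J$-crossing inside $\gamma_\alpha$.  Put
$$o_\alpha=\lim A_{\sigma_\alpha}(0),\qquad
v_\alpha=\eps_JQ_{\sigma_\alpha}y^* .$$

We first locate a region inside each placed facet.  Suppose that
$x=o(L^J)$, and that $v$ tends to a limit at distance less than
$\kappa\eps_J$ from $v_\alpha$.  By~\eqref{eq:near}, the preimage of
\begin{equation}\label{eq:inside}
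(x,\;A_{\sigma_\alpha}(x)+v)
\end{equation}
under $\Phi_{\sigma_\alpha}$ has first component $o(L^J)$, and its second
component tends to a limit at distance less than $\kappa\eps_J$ from
$\eps_Jy^*$.  By the choice of $\kappa$, the point~\eqref{eq:inside} is
interior to $\Phi_{\sigma_\alpha}(\sigma_\alpha)$ for large $L$.

Next, expand $o_\alpha-o_1$ by~\eqref{eq:offset}.  Levels at most $j$ do
not occur in $\gamma$.  For $j<i\le J$, the vector
$B_i(\tau_1,\tau_\alpha)(0)$ lies in $U$.  It equals
$B_i(\sigma_1,\sigma_\alpha)(0)$ if $i<J$.  If $i=J$, the two differ by
moves from two events, and hence by at most $6mC\eps_J$.  Levels above
$J$ contribute at most $\sum_{i>J}2^i\cdot3mC\eps_i\le3mC\eps_J$.  So each
of the $P$ points $o_\alpha+v_\alpha-o_1$ lies within $(9mC+1)\eps_J$ of
$U$.  Project these points onto $U^\perp$.  By the choice of $P$, there
are $\alpha\ne\beta$ with
$$(o_\alpha+v_\alpha)-(o_\beta+v_\beta)=u+e,\qquad
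u\in U,\quad|e|<\kappa\eps_J .$$

By Lemma~\ref{lem:descent}, $u\in V_{J-1}(\sigma_\alpha,\sigma_\beta)$.
So there are points $x=O(L^{J-1})$ with
$$A_{\sigma_\beta}(x)-A_{\sigma_\alpha}(x)\to o_\beta-o_\alpha+u .$$
For large $L$, the point $(x,A_{\sigma_\beta}(x)+v_\beta)$ is interior to
the placed copy of $\sigma_\beta$.  But it also has the
form~\eqref{eq:inside}, with
$$v\to o_\beta-o_\alpha+u+v_\beta=v_\alpha-e,$$
so it is interior to the placed copy of $\sigma_\alpha$ as well.  These
two facets overlap, a contradiction.  Thus for some $L$ the ball has no
$(d-c)$-unfolding, and Theorem~\ref{thm:lower} follows.\hfill$\Box$

\section{Discussion}\label{sec:disc}

Three questions are left open.
\begin{enumerate}
\item Is there an absolute constant $c$ such that every closed simplicial
$d$-manifold has a $(d-c)$-unfolding?  We have not been able to decide
this.  Our logarithm comes from using polynomially many orthants.  The
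obstruction of Section~\ref{sec:ball} relies on each event having few
facets, whereas in a closed manifold every facet has $d+1$ neighbors.

\item What happens in small dimensions?  We have not optimized the
constants in Theorem~\ref{thm:main}, and the slab argument gives hinges
along edges only for $d\ge6$.  Does the surface of every simplicial
polyhedron in $\R^4$ have a $1$-unfolding?

\item How much survives for nonsimplicial facets?  Our construction uses
the fact that an affine function on a simplex can be changed at one
vertex at a time.  In particular, it does not address whether every
convex polytope has a vertex-unfolding, a question posed for
$4$-polytopes in~\cite{poly}.
\end{enumerate}

\end{document}
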